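\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\car}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ovl}{\overline}

\begin{document}

\title{Henselian points, local monodromy, and essential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brosnan and Fakhruddin showed that a tame local monodromy group of an
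\'etale cover has fixed points on compactifications of the cover, and that
its rank bounds the essential dimension from below. We give a short proof
of both results by restricting the cover to a single point with values in
an iterated Laurent series field. The fixed points come from the valuative
criterion of properness, and the bound comes from Kummer theory. The bound
is obtained without the smooth partial compactification that they assume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give an elementary proof of the two general
results of Brosnan and Fakhruddin's paper \cite{BF}: the fixed point
criterion \cite[Proposition~16]{BF} and the lower bound on essential
dimension \cite[Theorem~18]{BF}. They appear below as
Proposition~\ref{p.fixed} and Theorem~\ref{t.main}. In \cite{BF} these
results are used to prove incompressibility for covers of moduli spaces of
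curves and of locally symmetric varieties, including many of the congruence
covers first treated by Farb, Kisin and Wolfson \cite{FKW1}.

\subsection{Essential dimension}\label{ss.ed}
We recall the invariant, which goes back to Buhler and Reichstein
\cite{BR}, in terms of fields. Fix an algebraically closed field $k$, a
prime $p$, a finite group $G$ and a $G$-torsor $f\colon X\to Y$ of
varieties over $k$. Suppose first that $Y$ is irreducible, with function
field $K$, and let $\Spec L$ be the generic fibre of $f$. Consider a finite
extension $K'/K$ of degree prime to $p$, a field $k\subset K_0\subset K'$
and an \'etale $K_0$-algebra $L_0$ such that
\begin{equation}\label{e.descent}
 L_0\otimes_{K_0}K'\cong L\otimes_KK'.
\end{equation}
The least possible value of $\trdeg_kK_0$ is the \emph{essential dimension
at $p$}, written $\ed_G(X;p)$. For reducible $Y$ one takes the maximum over
the components. The cover is \emph{$p$-incompressible} if
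$\ed_G(X;p)=\dim X$. For a subgroup $A\subset G$, the number $\ed_A(X;p)$
refers to the torsor $X\to X/A$.

\subsection{Local monodromy}
Let $S$ be the formal germ of a simplicial toric variety at its fixed
point, and let $S^o$ be the complement of the boundary. Suppose that a map
$S^o\to Y$ has monodromy group $A\subset G$, of order prime to $\car k$.
The results in question say that $A$ has a fixed point on suitable
compactifications of $X$, and that $\ed_G(X;p)\geq r$ if $X$ is smooth and
$A\cong(\Z/p)^r$.

Our proof replaces $S^o$ by one point $\Spec F\to Y$ with the same
monodromy, where $F$ is a henselian valued field with residue field $k$.
The fibre over this point is given by a Galois extension $E/F$ with group
$A$. The valuation of $E$ is $A$-invariant, so its centre on a
compactification is a fixed point. The bound on essential dimension holds
because elements of such a field that are independent modulo $p$-th powers
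are algebraically independent.

\subsection{Contents of the paper}
Section~\ref{s.hens} proves both conclusions for points over henselian
fields. Section~\ref{s.local} constructs such a point from $S^o$, which
completes the proof. It also discusses two hypotheses left implicit in
\cite{BF}. In particular, the birational part of
\cite[Proposition~16]{BF} needs a smoothness assumption
(Example~\ref{ex.sing}), which holds in all the applications made there.
Section~\ref{s.lsv} recovers the fixed points and lower bounds of
\cite[Theorems~33 and~34]{BF} for locally symmetric varieties.

\subsection{Comparison with earlier work}
The proof in \cite{BF} has three stages. It shows first that the
normalization of $S$ in the cover is again toroidal. It then finds a fixed
point by a star subdivision, a toric resolution of the exceptional divisor,
and the going down theorem of Koll\'ar and Szab\'o \cite{KS}. Finally it
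turns a \emph{smooth} fixed point into a bound, using the $p$-versality
theorem of Duncan and Reichstein \cite{DR} and the known essential
dimension at $p$ of $(\Z/p)^r$. The last stage requires a smooth
equivariant partial compactification of $X$. Equivariant resolution
provides one in characteristic zero, and in positive characteristic its
existence is a hypothesis. Chen's extension to mixed Shimura varieties
\cite{Chen} rests on the same results. The methods of \cite{FKW1,FKW2} are
arithmetic, and also reach compact varieties to which local monodromy does
not apply.

We use none of the results just listed, and the bound does not pass through
a fixed point. Our tools are Hensel's lemma, Kummer theory, textbook
valuation theory and the valuative criterion. We share one step with
\cite{BF}, namely passing to a regular cover of $S$ and applying
Abhyankar's lemma. Theorem~\ref{t.main} needs only the abelian case of that
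lemma, whose short proof we include.

The valuation-theoretic ideas are not new. Lemma~\ref{l.centre} does in one
step what the induction in \cite{KS} does one divisor at a time, as in the
proof of the Lang--Nishimura lemma by valuations \cite[\S3.6]{Poonen}.
Bounding essential dimension by the rank of a value group, as in
Lemma~\ref{l.indep}, is a standard technique for linear groups and generic
torsors; see \cite{CS,GR,Meyer,Ofek} and, for a recent version that allows
finite extensions, \cite[Theorem~A]{Shukla}. Lemma~\ref{l.move} is an
elementary relative of the specialization and large field arguments of
Reichstein and Scavia \cite{RS}. Our contribution is to observe that, with
Lemma~\ref{l.toric}, these ideas suffice for the theorems of \cite{BF}.

\subsection{Notation and conventions}
All fields, schemes and morphisms are over the algebraically closed field
$k$. Varieties are reduced, separated and of finite type, and fixed points
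are $k$-points. Valuations may have any rank. Numbered references to
\cite{BF} are to the arXiv version.

\section{Henselian points and essential dimension}\label{s.hens}

Throughout this section and the next, $f\colon X\to Y$ is a $G$-torsor of
varieties.

\subsection{Monodromy and henselian fields}
A morphism $Z\to Y$ from a connected noetherian scheme \emph{has monodromy
$A$} if $A$ is the stabilizer in $G$ of a connected component $T$ of
$Z\times_YX$. The groups that occur are the conjugates of the image of
$\pi_1^{\mathrm{et}}(Z)$ in $G$. The scheme $T$ is an $A$-torsor over $Z$,
and $T\to X$ is $A$-equivariant. If $T\times_ZZ'$ is connected for some
$Z'\to Z$, then $Z'\to Y$ also has monodromy $A$. When $Z=\Spec F$ for a
field $F$, we have $T=\Spec E$ with $E/F$ Galois of group $A$.

\begin{definition}
A field $F\supset k$ is \emph{strictly henselian} if it is equipped with a
valuation $v$, trivial on $k$, whose valuation ring $\cO_F$ is henselian
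with residue field $k$. A \emph{henselian point} of $Y$ is a morphism
$\Spec F\to Y$ with $F$ strictly henselian.
\end{definition}

We use two standard facts about such a field $F$; see \cite[\S4.1]{EP}.
\begin{itemize}
\item[(H1)] The valuation extends uniquely to every finite extension of
$F$, and makes that extension strictly henselian.
\item[(H2)] The field $F((s))$ is strictly henselian for the valuation that
sends a series with lowest term $as^m$ to $(v(a),m)$. Here pairs are
ordered by comparing $m$ first.
\end{itemize}
In particular, $k((t_1))\cdots((t_n))$ is strictly henselian, and its
valuation ring contains $k[[t_1,\dots,t_n]]$.

\subsection{Three lemmas}

\begin{lemma}\label{l.centre}
Let $F$ be strictly henselian and let $E/F$ be a finite Galois extension
with group $A$. Let $W$ be an $A$-variety, $q\colon W\to V$ a proper
morphism, and $h\colon\Spec E\to W$ an equivariant morphism. If $q\circ h$
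extends to $\Spec\cO_E$, then $A$ has a fixed point on $W$.
\end{lemma}

\begin{proof}
By (H1), $A$ preserves $\cO_E$, and it acts trivially on the residue field
$k$. The valuative criterion extends $h$ to $\Spec\cO_E\to W$. The
extension is equivariant because $W$ is separated, so it sends the closed
point to a fixed point.
\end{proof}

\begin{lemma}\label{l.indep}
Let $F$ be strictly henselian and let $p\neq\car k$. If
$b_1,\dots,b_r\in F^\times$ are linearly independent in
$F^\times/F^{\times p}$, then they are algebraically independent over $k$.
\end{lemma}

\begin{proof}
In a nontrivial polynomial relation over $k$, two different monomials in
the $b_i$ must have the same valuation. Hence $\sum m_iv(b_i)=0$ for some
integers $m_i$, not all zero. The value group is torsion free, so we may
assume that $p$ does not divide all the $m_i$. But $\prod b_i^{m_i}$ is a
unit of $\cO_F$, and is therefore a $p$-th power by Hensel's lemma. This is
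a contradiction.
\end{proof}

\begin{lemma}\label{l.move}
Suppose that a henselian point $y\colon\Spec F\to Y$ has monodromy $A$ and
lies in the smooth locus of $Y$. Then there is a henselian point with
monodromy $A$ whose image is a generic point of $Y$.
\end{lemma}

\begin{proof}
View $y$ as a smooth rational point of $Y\times_k\Spec F$. Its completed
local ring is $\Lambda\cong F[[s_1,\dots,s_d]]$. The map
$\Spec\Lambda\to Y$ is flat, so it sends the generic point to a generic
point of $Y$. Put $F_1=F((s_1))\cdots((s_d))\supset\Lambda$. By (H2), the
resulting map $y_1\colon\Spec F_1\to Y$ is a henselian point.

By Hensel's lemma, a $G$-torsor over $\Lambda$ is determined by its closed
fibre. The pullback of $X$ to $\Lambda$ is therefore isomorphic to
$y^*X\times_F\Spec\Lambda$, and so $y_1^*X\cong y^*X\times_F\Spec F_1$.
Each component $\Spec E$ of $y^*X$ stays connected over $F_1$, since
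$E\otimes_FF_1=E((s_1))\cdots((s_d))$. Thus $y_1$ has monodromy $A$.
\end{proof}

\subsection{The bound from a henselian point}

\begin{proposition}\label{p.hens}
Suppose that the smooth locus of $Y$ has a henselian point with
monodromy $A$.
\begin{enumerate}
\item If $W$ is a proper $A$-variety and there is an $A$-equivariant
rational map $X\dashrightarrow W$, then $A$ has a fixed point on $W$.
\item If $A$ has a quotient $(\Z/p)^r$ with $p\neq\car k$, then
$\ed_G(X;p)\geq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l.move}, we may assume that the point $\Spec F\to Y$ maps to
a generic point of $Y$. Let $\Spec E$ be a component of its fibre with
stabilizer $A$.

(1) The map $\Spec E\to X$ lands in a generic point of $X$, so it can be
composed with $X\dashrightarrow W$. Apply Lemma~\ref{l.centre} with
$V=\Spec k$.

(2) Let $K\subset F$ be the residue field of the generic point in question,
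and take $L$, $K'$, $K_0$, $L_0$ as in \eqref{e.descent}. The $F$-algebra
$K'\otimes_KF$ has dimension prime to $p$. This dimension is a sum of
degrees of residue fields, with multiplicities, so some residue field $F'$
has degree prime to $p$ over $F$. The field $F'$ contains $K'$, and it is
strictly henselian by (H1).

Inside an algebraic closure of $F'$, let $E_0$ be the splitting field of
$L_0$ over $K_0$, and put $K_1=E_0\cap F'$. The algebra $L\otimes_KF$ is a
product of copies of $E$. So \eqref{e.descent} gives $E_0F'=EF'$, both
being the splitting field of $L\otimes_KF'$ over $F'$. Hence
\[
 \Gal(E_0/K_1)\cong\Gal(E_0F'/F')=\Gal(EF'/F').
\]
The last group is a subgroup of $A$ whose index divides $[F':F]$, and is
thus prime to $p$. It therefore still surjects onto $(\Z/p)^r$.

By Kummer theory, the subextension of $E_0/K_1$ with group $(\Z/p)^r$ is
generated by $p$-th roots of elements $b_1,\dots,b_r\in K_1^\times$. By the
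displayed isomorphism, these roots also generate an extension of degree
$p^r$ of $F'$. So the $b_i$ are independent in
$(F')^\times/(F')^{\times p}$, and Lemma~\ref{l.indep} shows that they are
algebraically independent over $k$. Since $K_1/K_0$ is finite,
$\trdeg_kK_0\geq r$.
\end{proof}

\section{Fixed points and bounds from local monodromy}\label{s.local}

\subsection{Toroidal singularities}
Following \cite{BF}, a \emph{simplicial toroidal singularity} $S$ is the
spectrum of the completed local ring of a normal simplicial affine toric
variety at its torus fixed point. We write $S^o\subset S$ for the preimage
of the torus.

Pairing with generators of the $n$ rays of the cone embeds the character
lattice $M$ in $\Z^n$ with finite index. It identifies the monoid of
regular characters with $M\cap\Z_{\geq0}^n$. Put
\[
 R=k[[t_1,\dots,t_n]]\ \subset\ B=R[1/t_1\cdots t_n]\ \subset\
 \Omega=k((t_1))\cdots((t_n)),
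\]
and let $R_M$, $B_M$, $\Omega_M$ be the subrings of series whose exponents
all lie in $M$. Then $S=\Spec R_M$ and $S^o=\Spec B_M$.

We use Abhyankar's lemma in the following form
\cite[Exp.~XIII, Corollaire~5.3]{SGA1}: \emph{a torsor over $B$ under a
group of order $N$ prime to $\car k$ becomes trivial over
$B[t_1^{1/N},\dots,t_n^{1/N}]$.} For abelian groups this is elementary. One
reduces to cyclic groups. As $B$ is factorial, Kummer theory shows that a
cyclic torsor of degree $N$ is given by an $N$-th root of a unit of $B$.
Such a unit is a monomial times a unit of $R$, and units of $R$ are $N$-th
powers.

\begin{lemma}\label{l.toric}
Let $T\to S^o$ be a connected torsor under a group of order $N$ prime to
$\car k$. Then there is a strictly henselian field $F\supset B_M$ such that
$R_M\subset\cO_F$ and $T\times_{S^o}\Spec F$ is connected.
\end{lemma}

\begin{proof}
Write $T=\Spec C$. Taking the $t_i^{1/N}$ as new variables only replaces
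$M$ by $NM$. So by Abhyankar's lemma we may assume that there is a
$B_M$-algebra homomorphism $C\to B$.

Put $F=\Omega_M$. Choose a basis $m_1,\dots,m_n$ of $M$ in which $m_j$ has
positive $j$-th coordinate and all later coordinates zero. Then
$F=k((t^{m_1}))\cdots((t^{m_n}))$, with the valuation induced from
$\Omega$. Hence $F$ is strictly henselian and $R_M\subset\cO_F$.

Let $m$ run over a set of representatives for $\Z^n/M$. Sorting the terms
of a series by the classes of their exponents shows that the monomials
$t^m$ form a basis both of $B$ over $B_M$ and of $\Omega$ over $F$.
Therefore $B\otimes_{B_M}F=\Omega$.

The domain $B_M=B\cap F$ is normal, so the connected \'etale algebra $C$ is
a domain. The kernel of $C\to B$ is a prime lying over zero, and $C$ is
finite over $B_M$, so this kernel is zero. As $F$ is flat over $B_M$, we
get an injection
\[
 C\otimes_{B_M}F\hookrightarrow B\otimes_{B_M}F=\Omega .
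\]
Thus $C\otimes_{B_M}F$ is a domain.
\end{proof}

\subsection{The main results}

\begin{proposition}\label{p.fixed}
Let $S$ be a simplicial toroidal singularity, and let
$\gamma\colon S^o\to Y$ have monodromy $A$, of order prime to $\car k$.
\begin{enumerate}
\item Suppose that $\gamma$ extends to $\bar\gamma\colon S\to\ovl Y$ for a
partial compactification $\ovl Y$ of $Y$. Let $\ovl X$ be an
$A$-equivariant partial compactification of $X$ to which $f$ extends as a
proper morphism $\bar f\colon\ovl X\to\ovl Y$. Then $A$ has a fixed point
on $\ovl X$.
\item Suppose that $X$ is smooth, or just that $\gamma(S^o)$ meets the
smooth locus of $Y$. Then $A$ has a fixed point on every proper
$A$-variety, smooth or not, that is equivariantly birational to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a component of $S^o\times_YX$ with stabilizer $A$, and take $F$
as in Lemma~\ref{l.toric}. Then $y\colon\Spec F\to S^o\to Y$ is a henselian
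point with monodromy $A$. Write $T\times_{S^o}\Spec F=\Spec E$, and let
$h\colon\Spec E\to X$ be the projection.

(1) Since $R_M\subset\cO_F\subset\cO_E$, the map $\bar f\circ h$ extends to
$\Spec\cO_E\to S\to\ovl Y$. Apply Lemma~\ref{l.centre}.

(2) The point $\Spec F$ maps to the generic point of $S^o$, so $y$ lies in
the smooth locus of $Y$. Apply Proposition~\ref{p.hens}(1).
\end{proof}

\begin{theorem}\label{t.main}
Let $X\to Y$ be a $G$-torsor with $X$ smooth, and let $S$ be a simplicial
toroidal singularity. Suppose that some morphism $S^o\to Y$ has monodromy
$A\cong(\Z/p)^r$, where $p\neq\car k$. Then
\[
 \ed_G(X;p)\geq\ed_A(X;p)=r .
\]
\end{theorem}

\begin{proof}
As above, Lemma~\ref{l.toric} gives a henselian point $\Spec F\to Y$ with
monodromy $A$. The equivariant map $\Spec E\to X$ descends to a point
$\Spec F\to X/A$, which has monodromy $A$ for the torsor $X\to X/A$. Both
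$Y$ and $X/A$ are smooth, so Proposition~\ref{p.hens}(2) gives
$\ed_G(X;p)\geq r$ and $\ed_A(X;p)\geq r$.

By Kummer theory, an $A$-torsor over a field containing $k$ is obtained by
adjoining $p$-th roots of $r$ elements. It descends to the field that these
elements generate over $k$, so $\ed_A(X;p)\leq r$.
\end{proof}

\begin{remark}
In \cite[Theorem~18]{BF} it is also assumed that $S^o\to Y$ extends to
$S\to\ovl Y$, and that $X$ has a smooth partial compactification proper
over $\ovl Y$. Neither assumption is needed. For example, the proof of
incompressibility for level covers of $\mathcal M_g$
\cite[Theorem~23]{BF} can now omit the study of smoothness at the boundary
in \cite[Lemma~21]{BF}.
\end{remark}

\subsection{Two implicit hypotheses}
The condition $p\neq\car k$ is not displayed in \cite[Theorem~18]{BF}, but
the proof there uses it, and it is necessary. In characteristic $p$, the
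cover $x^{p^2}-x=1/t$ of $\mathbb G_m$ has monodromy $(\Z/p)^2$ over
$k((t))$, although it has dimension one.

Similarly, \cite[Proposition~16(2)]{BF} is stated with no smoothness
assumption on $X$, while the going down theorem used to prove it requires a
smooth fixed point. Without such an assumption the statement is false.

\begin{example}\label{ex.sing}
Let $\car k\neq2$, and let $G=\{1,\sigma\}$ act on an elliptic curve $Z$ by
translation by a point of order two. Choose a nonzero rational function
$\phi$ on $Z$ with $\sigma\phi=-\phi$, and write
$\phi^{-1}(\mathbb G_m)=\Spec Q$. Let $G$ fix a variable $z$, and put
\[
 X=\Spec P,\qquad P=k[\phi^{\pm1}]+zQ[z]\subset Q[z].
\]
The domain $P$ is finite over $k[\phi^{\pm1},z]$, and $G$ acts freely on
$X$ because it negates the unit $\phi$. The equivariant homomorphism
\[
 P\to P/zQ[z]=k[\phi^{\pm1}]\subset k((\phi))
\]
induces a map $\Spec k((\phi^2))\to X/G$ with monodromy $G$. This map
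extends over $k[[\phi^2]]$ to any compactification of $X/G$. However,
$P[1/z]=Q[z^{\pm1}]$, so $X$ is equivariantly birational to the smooth
projective surface $Z\times\mathbb P^1$, which has no fixed point.
\end{example}

\section{Locally symmetric varieties}\label{s.lsv}

Now let $k=\C$. Let $D$ be a Hermitian symmetric domain, and let
$\mathbf G$ be an adjoint group over $\mathbb Q$ with
$\mathbf G(\mathbb R)^0=\operatorname{Aut}(D)^0$. Let
$\Delta\trianglelefteq\Gamma$ be neat arithmetic subgroups of
$\mathbf G(\mathbb Q)\cap\mathbf G(\mathbb R)^0$. Then
$X=\Delta\backslash D\to Y=\Gamma\backslash D$ is a torsor of smooth
varieties under $G=\Gamma/\Delta$. Fix a rational boundary component of
$D$, and let $U$ be the centre of the unipotent radical of its normalizer.

We use the same two classical inputs as \cite{BF}. Write $\mathbb D$ for
the unit disc.
\begin{itemize}
\item[(i)] The group $U$ is a real vector space in which $U\cap\Gamma$ is a
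lattice. Its complexification acts holomorphically on the compact dual of
$D$, and there is a nonempty open convex cone $\mathcal C\subset U$ with
$(U+i\mathcal C)\cdot D\subset D$ \cite[III, \S4]{AMRT}.
\item[(ii)] Every holomorphic map $(\mathbb D^*)^n\to X$ extends to a
holomorphic map from $\mathbb D^n$ to the Baily--Borel compactification
$X^{\mathrm{BB}}$ \cite{Borel}.
\end{itemize}

\begin{theorem}\label{t.lsv}
The group $A=(U\cap\Gamma)/(U\cap\Delta)$ has a fixed point on every
$A$-equivariant compactification of $X$. Moreover,
$\ed_G(X;p)\geq\dim_{\mathbb F_p}A/pA$ for every prime $p$.
\end{theorem}

\begin{proof}
Choose a basis $u_1,\dots,u_n$ of $U\cap\Gamma$ inside $\mathcal C$. To do
so, extend a primitive vector $u_1\in\mathcal C$ to a basis and add large
multiples of $u_1$ to the other vectors. Fix $x\in D$ and put $N=|A|$.

For $z_1,\dots,z_n$ in the upper half plane, the point
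$(\sum Nz_ju_j)\cdot x$ lies in $D$ by (i). Since $Nu_j\in\Delta$, its
image in $X$ depends only on the numbers $t_j=e^{2\pi iz_j}$. This defines
a holomorphic map $(\mathbb D^*)^n\to X$. Multiplying $t_j$ by
$e^{2\pi i/N}$ corresponds to acting by $u_j$, so the map is equivariant
for a surjection $\mu_N^n\to A$.

By (ii), Taylor expansion at the origin gives a morphism
$\Spec\C[[t_1,\dots,t_n]]\to X^{\mathrm{BB}}$. Its generic point maps to
$X$, because $(\mathbb D^*)^n$ does. We obtain an equivariant morphism
$\Spec\Omega\to X$, where $\Omega=\C((t_1))\cdots((t_n))$. The field
$\Omega$ is Galois over $F=\C((t_1^N))\cdots((t_n^N))$ with group
$\mu_N^n$. So the morphism descends to a henselian point $\Spec F\to Y$
with monodromy $A$, and Proposition~\ref{p.hens} applies.
\end{proof}

In particular, the cover is $p$-incompressible when $A/pA$ has rank
$\dim D$. For $\mathcal A_{g,pN}\to\mathcal A_{g,N}$ with $N\geq3$ and
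$p\nmid N$, a zero-dimensional boundary component gives for $A$ the group
of symmetric $g\times g$ matrices over $\mathbb F_p$. Its rank is
$g(g+1)/2=\dim\mathcal A_{g,N}$, which recovers the $p$-incompressibility
proved in \cite{FKW1}.

\end{document}
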